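\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\E{\mathbb E}
\def\O{\mathcal O}
\def\vol{\operatorname{vol}}
\def\lcm{\operatorname{lcm}}
\def\eps{\varepsilon}
\def\geq{\geqslant}
\def\leq{\leqslant}

\subjclass[2020]{Primary 11D79; Secondary 11S40, 13P10, 14B05}

\begin{document}
\title[Konyagin's bound and systems of congruences]{Konyagin's bound and systems of polynomial congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend to arbitrary systems Konyagin's bound for the number of roots of a polynomial modulo $N$. If polynomials of degree at most $d$ in $n$ variables define a set of codimension at least $c$ modulo every prime divisor of $N$, then they have at most $C_nd^cN^{n-c/d}$ common zeros modulo $N$, where $C_n$ depends only on $n$. The exponents of $d$ and $N$ are both optimal. We also obtain the optimal exponent of $N$ for equations of different degrees.
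\end{abstract}

\maketitle

\section{Introduction}

Let $f=(f_1,\dots,f_r)$ be a system of polynomials of $\Z[x_1,\dots,x_n]$ and let $N$ be a positive integer. We denote by $\rho(f,N)$ the number of solutions in $(\Z/N\Z)^n$ of
$$
f_1(x)\equiv\cdots\equiv f_r(x)\equiv 0\pmod N.
$$
Suppose first that $n=r=1$, that $f$ has degree at most $d$ and that no prime factor of $N$ divides all the coefficients of $f$. Konyagin \cite{K} proved in 1979 that
\begin{equation}\label{kon}
\rho(f,N)\leq c_d\,N^{1-1/d},
\end{equation}
and that the best constant satisfies $c_d=d/e+O(\log^2d)$. The strength of (\ref{kon}) lies in its uniformity. The constant does not depend on the coefficients of $f$, and there is no factor growing with the number of prime divisors of $N$.

In several variables, the natural substitute for the condition on the coefficients is that, for each prime $p$ dividing $N$, the zero set of $f$ in $\overline{\F}_p^{\,n}$ has codimension at least a given number $c$. The solutions at which the system is nonsingular modulo $p$ are controlled by B\'ezout's theorem and Hensel's lemma (see Wooley \cite{W}), so the difficulty comes from the singular ones. For a fixed system, the theory of local zeta functions \cite{D,I} bounds $\rho(f,p^k)$ in terms of the log canonical threshold of $f$. Moreover, this threshold is bounded below in terms of the degrees, by work of de Fernex, Ein and Musta\c t\u a \cite{dFEM1} and by the inequality of Demailly and Pham \cite{DP} combined with B\'ezout's theorem (see also Baily \cite{Ba}). The estimates obtained in this way involve constants coming from a resolution of singularities of $f$, and they lose a factor at each prime divisor of $N$. As far as we know, no bound with the uniformity of (\ref{kon}) has been obtained for systems.

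In this article we prove such a bound. Suppose that $\deg f_i\leq d_i$, where $d_1\geq\cdots\geq d_r$, and that the above condition on the codimension holds. We show in Theorem \ref{main} that
\begin{equation}\label{intro}
\rho(f,N)\leq C_n\,L^c\,N^{\,n-\frac1{d_1}-\cdots-\frac1{d_c}},\qquad L=\lcm(d_1,\dots,d_c),
\end{equation}
where $C_n$ depends only on $n$. Nothing is assumed about the singularities of the system, its zeros at infinity or the number of equations. The exponent of $N$ is optimal for every choice of the degrees. If all the degrees are equal to $d$, then the factor $L^c=d^c$ is optimal too (see Example \ref{sharp}). The corresponding local estimate, Corollary \ref{local}, holds over every non-archimedean local field, of any characteristic.

In Section \ref{initial} we replace the set of $p$-adic solutions by a union of boxes of $\R^n$ having the same measure. We then bound the shape of this union by means of the initial terms of polynomials that are highly divisible on the solutions. Initial terms of the powers of an ideal were used to study multiplicities and log canonical thresholds by Musta\c t\u a \cite{Mu} and by de Fernex, Ein and Musta\c t\u a \cite{dFEM2}. The products of monomials and powers of the equations that we consider appear in Coppersmith's method \cite{C} and in the computation of transfinite diameters of polynomial preimages \cite{BC,DR}. The one-variable estimate that we need belongs to the circle of ideas of $p$-adic capacity and Bhargava's $P$-orderings \cite{Bh}. A flatness argument allows us to dispense with any hypothesis on the resultant.

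In Section \ref{volumes} we pass from the shape of the union of boxes to its volume. This first gives the desired local bound up to a factor $(2e)^n$. We then show that, for large $p$, a set that comes close to the bound is essentially a single box whose sides are powers of $p$. This makes the product of the local factors bounded independently of $N$.

\section{Initial terms and compressed sets}\label{initial}

Let $\O$ be a complete discrete valuation ring with uniformizer $\pi$, finite residue field $\F_q$ and field of fractions $K$. We denote by $v$ the valuation of an algebraic closure $\overline K$ such that $v(\pi)=1$. A bar over a point or a polynomial denotes reduction modulo $\pi$. We set
$$
\eps=\frac1{q-1}.
$$
Let $\mu$ be the Haar measure of $\O^n$ of total mass $1$. We say that a subset of $\O^n$ is {\it elementary} when it is a union of cosets of $\pi^k\O^n$, for some $k\geq0$.

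If $a\in\R^n_{\geq0}$, we write $|a|=a_1+\cdots+a_n$. For a continuous function $h$ on $\R^n_{\geq0}$ of at most linear growth, we put
$$
\E(h)=\int_{\R^n_{\geq0}}h(a)e^{-|a|}\,da.
$$
Thus $\E$ is the expectation when $a_1,\dots,a_n$ are independent exponential variables of mean $1$.

\begin{defn}
Let $0<m\leq1$. We denote by $\kappa(m)$ the least number $\kappa\geq0$ such that
$$
\min_{x\in T}v(g(x))\leq\kappa\deg g,
$$
for every elementary set $T\subseteq\O$ with $\mu(T)\geq m$ and every monic polynomial $g\in\overline K[x]$.
\end{defn}

The function $\kappa$ is non-increasing. The following result shows in particular that it is finite.

\begin{lem}\label{kappa}
Let $0<m\leq1$ and let $u\in\Z_{\geq0}$.
\begin{enumerate}
\item[(i)] If $m\geq yq^{-u}$, where $0<y\leq1$, then $\kappa(m)\leq u+\eps/y$.
\item[(ii)] We have $\kappa(m)\leq\log_q(1/m)+\eps$.
\item[(iii)] If $m\geq(1+q^{-2})q^{-u}$, then $u\geq1$ and $\kappa(m)\leq u-\frac17+\eps$.
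\end{enumerate}
\end{lem}

\begin{proof}
Let $T\subseteq\O$ be elementary with $\mu(T)\geq m$. Given $\alpha\in\overline K$, let
$$
B_j=\{x\in\O: v(x-\alpha)>j-1\},\qquad j\geq1.
$$
These sets are nested, and each $B_j$ is either empty or a coset of $\pi^j\O$. For $x\in\O$, the number of indices $j$ such that $x\in B_j$ is at least $v(x-\alpha)$. Let $P$ be a probability measure on $T$. By factoring a monic polynomial $g$ into linear factors and averaging with respect to $P$, we obtain
\begin{equation}\label{pot}
\min_{x\in T}v(g(x))\leq\deg g\cdot\sup_{\alpha}\sum_{j\geq1}P(B_j).
\end{equation}

Let $P_1$ be the normalized restriction of $\mu$ to $T$. Under the hypothesis of (i) we have $P_1(B_j)\leq\min\{1,q^{u-j}/y\}$. Summing over $j$ gives (i). To prove (ii), we write $m=q^{-u-t}$ with $u\in\Z_{\geq0}$ and $0\leq t<1$. By convexity, $\eps q^t\leq\eps(1+t(q-1))=\eps+t$, so (ii) follows from (i).

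Let us prove (iii). Since $m\leq1$, we have $u\geq1$. Let $B$ be a coset of $\pi^u\O$ for which $\mu(T\cap B)$ is maximal. Then $\mu(T\smallsetminus B)\geq q^{-u-2}$. Let $P_2$ be the normalized restriction of $\mu$ to $T\smallsetminus B$ and let $P=\frac67P_1+\frac17P_2$. We have
$$
\sum_{j>u}P_1(B_j)\leq\eps,\qquad \sum_{j\geq u}P_2(B_j)\leq3+\eps.
$$
If $B_u=B$, then $P_2(B_j)=0$ for all $j\geq u$, and hence $\sum_{j\geq u}P(B_j)\leq\frac67(1+\eps)$. If $B_u\neq B$, then $P_1(B_u)\leq\frac12$ by the choice of $B$, and hence
$$
\sum_{j\geq u}P(B_j)\leq\frac67\Big(\frac12+\eps\Big)+\frac17(3+\eps)=\frac67+\eps.
$$
The indices $j<u$ contribute at most $u-1$ to the sum in (\ref{pot}). This proves (iii).
\end{proof}

By a {\it box} we mean a set of the form $\prod_{i=1}^n(0,b_i]$, where $b_1,\dots,b_n>0$.

\begin{defn}
Let $S\subseteq\O^n$ be an elementary set. For $0<t\leq1$, let
$$
S(t)=\big\{x'\in\O^{n-1}:\mu\{x_n\in\O:(x',x_n)\in S\}\geq t\big\},
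$$
which is again elementary. We define the {\it compression} $S^*\subseteq(0,1]^n$ of $S$ by induction on $n$:
$$
S^*=\{(m',t): 0<t\leq1,\ m'\in S(t)^*\}.
$$
For $n=0$, both $\O^0$ and $(0,1]^0$ are a point of measure $1$, and we set $S^*=S$.
\end{defn}

Compression preserves inclusions. The set $S(t)$ decreases with $t$, and it is constant on each interval $(t_{j-1},t_j]$ of a finite partition of $(0,1]$. Moreover $\mu(S)=\int_0^1\mu(S(t))\,dt$. It follows by induction that $S^*$ is a finite union of boxes and that
\begin{equation}\label{samevol}
\vol(S^*)=\mu(S).
\end{equation}
If $S\neq\emptyset$, we define
$$
h_S(a)=\min_{m\in S^*}\ \sum_{i=1}^na_i\kappa(m_i),\qquad a\in\R^n_{\geq0}.
$$
Since $\kappa$ is non-increasing, it suffices to let $m$ run through the upper corners of the boxes. Hence $h_S$ is the minimum of finitely many linear forms.

We order the monomials lexicographically, with $x_n>\cdots>x_1$. The {\it initial term} of a nonzero polynomial is the term whose monomial is the largest.

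\begin{lem}\label{lex}
Let $S\subseteq\O^n$ be a nonempty elementary set and let $g\in\overline K[x_1,\dots,x_n]$ be a polynomial with initial term $\gamma x^a$. Then there is a point $\xi\in S$ such that
$$
v(g(\xi))\leq v(\gamma)+h_S(a).
$$
\end{lem}

\begin{proof}
Let us fix $m=(m',m_n)\in S^*$. We prove by induction on $n$ that $v(g(\xi))\leq v(\gamma)+\sum_ia_i\kappa(m_i)$, for some $\xi\in S$. The case $n=0$ is obvious. Let $g_0$ be the coefficient of $x_n^{a_n}$ in $g$. Its initial term is $\gamma x_1^{a_1}\cdots x_{n-1}^{a_{n-1}}$. Since $m'\in S(m_n)^*$, there is a point $\xi'\in S(m_n)$ with
$$
v(g_0(\xi'))\leq v(\gamma)+\sum_{i<n}a_i\kappa(m_i).
$$
The polynomial $g(\xi',x_n)/g_0(\xi')$ is monic of degree $a_n$, and the fibre of $S$ over $\xi'$ has measure at least $m_n$. We conclude by the definition of $\kappa(m_n)$.
\end{proof}

We will use the following flatness criterion \cite[Theorem 23.1]{Ma}. A local homomorphism $B\to A$ of Noetherian local rings is flat if $B$ is regular, $A$ is Cohen--Macaulay and the closed fibre has dimension $\dim A-\dim B$.

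\begin{thm}\label{key}
Let $\O'$ be the valuation ring of a finite unramified extension $K'$ of $K$. Let $d_i,k_i$ be positive integers and let $g_i\in\O'[x_1,\dots,x_n]$ be a polynomial of degree at most $d_i$, for $i=1,\dots,n$. Let $S\subseteq\O^n$ be a nonempty elementary set. Suppose that, for every $\xi\in S$, we have $v(g_i(\xi))\geq k_i$ for all $i$, and $\bar\xi$ is an isolated zero of $\bar g_1,\dots,\bar g_n$. Then
$$
\E(h_S)\geq\frac{k_1}{d_1}+\cdots+\frac{k_n}{d_n}.
$$
\end{thm}

\begin{proof}
Let us fix an integer $D\geq1$ and let $\Delta_D=\{a\in\Z^n_{\geq0}:|a|\leq D\}$. Let $\Lambda$ be the $\O'$-module of polynomials of degree at most $D$ with coefficients in $\O'$, and let $V=\Lambda\otimes K'$. For $a\in\Delta_D$ and a parameter $\tau$, we set
$$
w(a)=\sum_{i=1}^nk_i\lfloor a_i/d_i\rfloor,\qquad
G_a=\prod_{i=1}^n(g_i+\tau x_i^{d_i})^{\lfloor a_i/d_i\rfloor}\,x_i^{a_i-d_i\lfloor a_i/d_i\rfloor}.
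$$
The degree of $G_a$ in $x$ is at most $D$, and its leading coefficient with respect to $\tau$ is $x^a$. Hence the determinant of the family $(G_a)_{a\in\Delta_D}$ in the monomial basis is a monic polynomial in $\tau$. We choose $\tau\in\O'$, with $v(\tau)\geq\max_ik_i$, which is not a root of this determinant. Then the $G_a$ form a basis of $V$. The polynomials $\tilde g_i=g_i+\tau x_i^{d_i}$ satisfy the same hypotheses as the $g_i$.

Let us enumerate $\Delta_D=\{a^1,\dots,a^M\}$ in such a way that $w(a^1)\geq\cdots\geq w(a^M)$, and let $V_j$ be the span of $G_{a^1},\dots,G_{a^j}$ over $K'$. Each quotient $(\Lambda\cap V_j)/(\Lambda\cap V_{j-1})$ is free of rank one. Therefore $\Lambda$ has a basis $H_1,\dots,H_M$ such that $H_j\in V_j$, for all $j$. We claim that
\begin{equation}\label{divis}
v(H_j(\xi))\geq w(a^j),\qquad\text{for all $\xi\in S$.}
\end{equation}

Let us fix $j$ and $\xi$. Let $A$ be the localization of $\O'[x_1,\dots,x_n]$ at the maximal ideal $\langle\pi,x-\xi\rangle$, and let $B$ be the localization of $\O'[y_1,\dots,y_n]$ at $\langle\pi,y\rangle$. Both rings are regular of dimension $n+1$. The local homomorphism $B\to A$ given by $y_i\mapsto\tilde g_i$ has a closed fibre of dimension zero, since $\bar\xi$ is an isolated zero. Hence it is flat.

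Let $J$ be the ideal of $B$ generated by the monomials $y^b$ such that $\sum_ik_ib_i\geq w(a^j)$. Multiplication by $\pi$ is injective on $B/J$, because $J$ is a monomial ideal. By flatness, it is also injective on $A/JA$. Now $G_{a^1},\dots,G_{a^j}\in JA$, so $\pi^sH_j\in JA$ for some $s\geq0$, and consequently $H_j\in JA$. Evaluation at $\xi$ defines a homomorphism $A\to\O'$ that maps $JA$ into $\pi^{w(a^j)}\O'$. This proves (\ref{divis}).

Let $\Lambda'\subseteq V$ be the lattice with basis $\pi^{-w(a^j)}H_j$, $j=1,\dots,M$. By (\ref{divis}), every element of $\Lambda'$ maps $S$ into $\O'$. Intersecting $\Lambda'$ with the flag of $V$ defined by the lexicographical order, we obtain a basis $(P_a)_{a\in\Delta_D}$ of $\Lambda'$ in which $P_a$ has an initial term of the form $\gamma_ax^a$. The determinants of these two bases of $\Lambda'$ with respect to the monomial basis have the same valuation, that is,
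$$
\sum_{a\in\Delta_D}v(\gamma_a)=-\sum_{a\in\Delta_D}w(a).
$$
On the other hand, Lemma \ref{lex} applied to $P_a$ gives $v(\gamma_a)+h_S(a)\geq0$. Therefore
$$
\sum_{a\in\Delta_D}h_S(a)\geq\sum_{a\in\Delta_D}w(a).
$$
Let $\Delta=\{a\in\R^n_{\geq0}:|a|\leq1\}$. Dividing by $D^{n+1}$ and letting $D\to\infty$, we arrive at
$$
\int_\Delta h_S(a)\,da\geq\int_\Delta\sum_{i=1}^n\frac{k_i}{d_i}a_i\,da.
$$
If $h$ is positively homogeneous of degree one, then $\E(h)=(n+1)!\int_\Delta h$. Since $\E(a_i)=1$, the result follows.
\end{proof}

In the next result we complete an arbitrary system to one with isolated zeros, by adding equations satisfied by all the points of $\F_q^n$. These equations produce the term $(n-c)/q$, which is responsible for the exponent $c$ of $L$ in (\ref{intro}).

\begin{cor}\label{systems}
Let $d_1\geq\cdots\geq d_r\geq1$ be integers and let $f_i\in\O[x_1,\dots,x_n]$ be a polynomial of degree at most $d_i$, for $i=1,\dots,r$. Let $1\leq c\leq\min\{n,r\}$ and suppose that the zero set of $\bar f_1,\dots,\bar f_r$ in $\overline{\F}_q^{\,n}$ has dimension at most $n-c$. Given an integer $k\geq1$, let
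$$
S=\{\xi\in\O^n: v(f_i(\xi))\geq k,\text{ for all $i$}\},\qquad\sigma=\frac k{d_1}+\cdots+\frac k{d_c}.
$$
If $S\neq\emptyset$, then $\E(h_S)\geq\sigma+\frac{n-c}q$.
\end{cor}

\begin{proof}
Let $\bar S\subseteq\F_q^n$ be the reduction of $S$. We construct successively polynomials $\bar g_c,\bar g_{c-1},\dots,\bar g_1$ such that $\bar g_i$ is an $\overline{\F}_q$-linear combination of $\bar f_i,\dots,\bar f_r$ and every irreducible component of the zero set of $\bar g_i,\dots,\bar g_c$ that meets $\bar S$ has dimension $n-c+i-1$.

Suppose that $\bar g_{i+1},\dots,\bar g_c$ have been chosen, and let $Z$ be a component of their zero set passing through a point $z\in\bar S$ (if $i=c$, then $Z$ is the whole space). We have $\dim Z=n-c+i$. By Krull's theorem, the zero set of $\bar f_1,\dots,\bar f_{i-1}$ in $Z$ has dimension at least $n-c+1$ at $z$. Hence $\bar f_i,\dots,\bar f_r$ cannot all vanish identically on $Z$. There are finitely many such components $Z$, so a general linear combination of $\bar f_i,\dots,\bar f_r$ vanishes identically on none of them. We take it as $\bar g_i$.

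The polynomials $x_1^q-x_1,\dots,x_n^q-x_n$ have finitely many common zeros. Thus, in the same way, we can choose linear combinations $\bar g_{c+1},\dots,\bar g_n$ of them such that every point of $\bar S$ is an isolated zero of $\bar g_1,\dots,\bar g_n$.

Let us lift the coefficients of all these linear combinations to a finite unramified extension $\O'$ of $\O$. For $i\leq c$ we obtain a polynomial $g_i$ of degree at most $d_i$ with $v(g_i)\geq k$ on $S$. For $i>c$ we obtain a polynomial $g_i$ of degree at most $q$ with $v(g_i)\geq1$ on $S$. Now we apply Theorem \ref{key}.
\end{proof}

\section{Volumes and polynomial congruences}\label{volumes}

We begin with an inequality for subsets of $\R^n$. If $\Omega\subseteq(0,1]^n$ is a nonempty finite union of boxes, we set
$$
\ell_\Omega(a)=\max_{m\in\Omega}\sum_{i=1}^na_i\log m_i,\qquad a\in\R^n_{\geq0}.
$$

\begin{lem}\label{volume}
We have $\log\vol(\Omega)\leq n+\E(\ell_\Omega)$.
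\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. For $t>0$, let $\Omega_t=\{m':(m',t)\in\Omega\}$ and let $\psi(t)=\vol(\Omega_t)$. For $s\geq0$, let
$$
\varphi(s)=n-1+\E\big(\ell_\Omega(\,\cdot\,,s)\big),
$$
where the expectation is taken in the first $n-1$ variables. If $\Omega_t\neq\emptyset$, then $\ell_\Omega(a',s)\geq\ell_{\Omega_t}(a')+s\log t$. Hence, by the induction hypothesis,
\begin{equation}\label{slices}
\log\psi(t)\leq\varphi(s)-s\log t,\qquad\text{for all $s\geq0$.}
\end{equation}
The measure $e^{-s}ds$ gives masses $1-1/e$ and $1/e$ to the intervals $[0,1]$ and $[1,\infty)$. The averages of $s$ on these intervals are $1-\frac1{e-1}$ and $2$. Let $\log X$ and $\log Y$ be the corresponding averages of $\varphi$. Averaging (\ref{slices}) on each interval, we obtain
$$
\psi(t)\leq\min\big\{Xt^{\frac1{e-1}-1},\,Yt^{-2}\big\},\qquad\text{for all $t>0$.}
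$$
We integrate the first bound up to $t_0=(Y/X)^{(e-1)/e}$ and the second one from $t_0$ on. This gives
$$
\vol(\Omega)\leq(e-1)Xt_0^{\frac1{e-1}}+Yt_0^{-1}=e\,X^{1-1/e}Y^{1/e}.
$$
The logarithm of the right hand side is $1+\int_0^\infty\varphi(s)e^{-s}ds=n+\E(\ell_\Omega)$.
\end{proof}

\begin{prop}\label{rough}
Let $S\subseteq\O^n$ be a nonempty elementary set and let $\sigma\in\R$ be such that $\E(h_S)\geq\sigma$. Then
\begin{equation}\label{rough1}
\mu(S)\leq(2e)^nq^{-\sigma}.
\end{equation}
Moreover, for all $s\geq0$, we have
\begin{equation}\label{tail}
\vol\{m\in S^*: m_1\cdots m_n\leq q^{-\sigma-s}\}\leq8^nq^{-\sigma-s/2}.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{kappa}(ii) we have $h_S(a)\leq\eps|a|-\ell_{S^*}(a)/\log q$. Hence $\E(\ell_{S^*})\leq(n\eps-\sigma)\log q$. Since $q^\eps\leq2$, inequality (\ref{rough1}) follows from (\ref{samevol}) and Lemma \ref{volume}.

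Let $\Omega=\{(\sqrt{m_1},\dots,\sqrt{m_n}):m\in S^*\}$. Then $\ell_\Omega=\frac12\ell_{S^*}$, and Lemma \ref{volume} gives
$$
\int_{S^*}\frac{dm}{\sqrt{m_1\cdots m_n}}=2^n\vol(\Omega)\leq(2\sqrt2\,e)^nq^{-\sigma/2}\leq8^nq^{-\sigma/2}.
$$
Now (\ref{tail}) is an application of Markov's inequality.
\end{proof}

Inequality (\ref{rough1}) loses a constant factor at each prime, so it is not enough to prove (\ref{intro}). We remove this loss by using the discreteness of the valuation, as expressed in parts (i) and (iii) of Lemma \ref{kappa}. Given $\sigma\in\R$ and an integer $c$ with $0\leq c\leq n$, we define
\begin{equation}\label{lambda}
\lambda_c(q,\sigma)=
\begin{cases}
q^{c/q},&\text{if $0<\sigma-\lfloor\sigma\rfloor\leq2n/q$,}\\
1,&\text{otherwise.}
\end{cases}
\end{equation}

\begin{prop}\label{fine}
There is a constant $A_n>0$, depending only on $n$, with the following property. If $S\subseteq\O^n$ is a nonempty elementary set such that $\E(h_S)\geq\sigma+\frac{n-c}q$, then
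$$
\mu(S)\leq\big(1+A_nq^{-1-\frac1{4n}}\big)\,\lambda_c(q,\sigma)\,q^{-\sigma}.
$$
\end{prop}

\begin{proof}
By (\ref{rough1}), we can suppose that $q$ is larger than any given function of $n$. All the implied constants below depend only on $n$. Let us set
$$
\eta=100^{-n-1},\qquad\delta=\eps\sqrt q.
$$
If $m_1\cdots m_n\leq q^{-\sigma-\eta}$ for all $m\in S^*$, then (\ref{tail}) gives $\mu(S)\leq8^nq^{-\sigma-\eta/2}\leq q^{-\sigma}$, and we are done. So let us suppose that $S^*$ contains a point $(q^{-z_1},\dots,q^{-z_n})$ with $\sum_iz_i<\sigma+\eta$. We will see that $S^*$ is concentrated in a box determined by this point.

Let $\kappa_i=\kappa(q^{-z_i})$. Since $h_S(a)\leq\sum_ia_i\kappa_i$, we have $\sum_i\kappa_i\geq\sigma$. The numbers $z_i+\eps-\kappa_i$ are non-negative, by Lemma \ref{kappa}(ii), and their sum is less than $\eta+n\eps$. Hence
\begin{equation}\label{near}
z_i<\kappa_i+2\eta,\qquad i=1,\dots,n.
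\end{equation}
Let $u_i\geq0$ be the integer such that $u_i-\frac12<z_i\leq u_i+\frac12$. By Lemma \ref{kappa}(i) with $y=q^{-1/2}$, we have
\begin{equation}\label{kui}
\kappa_i\leq u_i+\delta.
\end{equation}

We claim that $q^{-z_i}<(1+q^{-2})q^{-u_i}$. Otherwise, Lemma \ref{kappa}(iii) and (\ref{near}) give $u_i\geq1$ and $z_i<u_i-\frac17+\eps+2\eta<u_i-\frac1{10}$. Then Lemma \ref{kappa}(i), applied to $u_i-1$ and $y=q^{-9/10}$, gives $\kappa_i\leq u_i-1+\eps q^{9/10}<u_i-\frac34$. By (\ref{near}), this contradicts $z_i>u_i-\frac12$. The claim implies that $|u|\leq\sum_iz_i+n\log_q(1+q^{-2})$. Together with (\ref{kui}), this shows that
\begin{equation}\label{usigma}
\sigma-n\delta\leq|u|\leq\sigma+2\eta.
\end{equation}

Let us consider the boxes
$$
Q_0=\prod_{i=1}^n(0,q^{-u_i}],\qquad Q=\prod_{i=1}^n\big(0,(1+q^{-2})q^{-u_i}\big].
$$
Let us prove that
\begin{equation}\label{outside}
m_1\cdots m_n\leq q^{-\sigma-5},\qquad\text{for all $m\in S^*\smallsetminus Q$.}
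\end{equation}
Suppose that this fails for some $m$, and let $\beta_i=\kappa(m_i)-u_i-\delta$. Since $m\notin Q$, Lemma \ref{kappa}(iii) shows that $\beta_i\leq-\frac17$ for some $i$. By Lemma \ref{kappa}(ii) and (\ref{usigma}), we have $\sum_i\beta_i\leq5+n\eps\leq6$. Let $-W$ be the sum of the negative $\beta_i$. Then $W\geq\frac17$, and the sum of the remaining $\beta_i$ is at most $W+6\leq43W$.

Consider the event that $a_i\geq1$ whenever $\beta_i<0$ and $a_i\leq\frac1{86}$ whenever $\beta_i\geq0$. Its probability is at least $100^{-n}$, and on this event $\sum_ia_i\beta_i\leq-\frac W2\leq-\frac1{14}$. By (\ref{kui}) and the definition of $h_S$, for all $a\in\R^n_{\geq0}$ we have
$$
h_S(a)\leq\sum_{i=1}^na_i(u_i+\delta)+\min\Big\{0,\sum_{i=1}^na_i\beta_i\Big\}.
$$
Taking expectations and using (\ref{usigma}), we obtain
$$
\sigma\leq\sigma+2\eta+n\delta-\frac{100^{-n}}{14},
$$
which is false for large $q$. This proves (\ref{outside}).

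By (\ref{usigma}), we have
\begin{equation}\label{almost1}
q^{\sigma-|u|}\leq q^{n\delta}=1+O(q^{-1/2}\log q).
\end{equation}
In particular $\vol(Q\smallsetminus Q_0)=O(q^{-\sigma-2})$. Moreover $\vol(S^*\smallsetminus Q)\leq8^nq^{-\sigma-5/2}$, by (\ref{outside}) and (\ref{tail}). Therefore
\begin{equation}\label{onebox}
q^\sigma\mu(S)\leq q^\sigma\vol(S^*\cap Q_0)+O(q^{-2}).
\end{equation}

Let $y=1-q^{-1/(3n)}$ and let $b=(yq^{-u_1},\dots,yq^{-u_n})$. Suppose that $b\notin S^*$. As $S^*$ is a union of boxes, it is then disjoint from $\prod_i[yq^{-u_i},q^{-u_i}]$. Hence, by (\ref{almost1}),
$$
q^\sigma\vol(S^*\cap Q_0)\leq(1-q^{-1/3})\,q^{\sigma-|u|}\leq1,
$$
and the result follows from (\ref{onebox}). It also follows from (\ref{onebox}) if $\sigma\leq|u|$.

It remains to consider the case where $b\in S^*$ and $\sigma>|u|$. By Lemma \ref{kappa}(i) we have $\E(h_S)\leq\sum_i\kappa(b_i)\leq|u|+n\eps/y$. Thus the hypothesis gives
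$$
0<\sigma-|u|\leq\frac{n\eps}y-\frac{n-c}q=\frac cq+O\big(q^{-1-\frac1{3n}}\big).
$$
For large $q$, the right hand side is at most $2n/q<1$. Since $|u|$ is an integer, we have $\lambda_c(q,\sigma)=q^{c/q}$ and
$$
q^\sigma\vol(S^*\cap Q_0)\leq q^{\sigma-|u|}\leq q^{c/q}\Big(1+O\big(q^{-1-\frac1{3n}}\log q\big)\Big).
$$
In view of (\ref{onebox}), the proof is complete.
\end{proof}

Corollary \ref{systems} and Propositions \ref{rough} and \ref{fine} lead immediately to the following local estimate.

\begin{cor}\label{local}
Let $f_1,\dots,f_r$, $c$, $S$ and $\sigma$ be as in Corollary \ref{systems}. Then
$$
\mu(S)\leq\min\Big\{(2e)^n,\ \big(1+A_nq^{-1-\frac1{4n}}\big)\lambda_c(q,\sigma)\Big\}\,q^{-\sigma}.
$$
\end{cor}

\begin{thm}\label{main}
For every $n\geq1$ there is a constant $C_n$ with the following property. Let $d_1\geq\cdots\geq d_r\geq1$ be integers and let $f=(f_1,\dots,f_r)$, where $f_i\in\Z[x_1,\dots,x_n]$ has degree at most $d_i$. Let $1\leq c\leq\min\{n,r\}$ and let $L=\lcm(d_1,\dots,d_c)$. Let $N$ be a positive integer such that, for every prime $p$ dividing $N$, the zero set of $f$ in $\overline{\F}_p^{\,n}$ has dimension at most $n-c$. Then
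$$
\rho(f,N)\leq C_n\,\min\{L,\log3N\}^c\,N^{\,n-\frac1{d_1}-\cdots-\frac1{d_c}}.
$$
In particular, if all the $f_i$ have degree at most $d$, then $\rho(f,N)\leq C_nd^cN^{n-c/d}$.
\end{thm}

\begin{proof}
Let $\theta=\frac1{d_1}+\cdots+\frac1{d_c}$ and let $N=\prod_{p\mid N}p^{k_p}$. Let $S_p\subseteq\Z_p^n$ be the set of solutions of $f\equiv0\pmod{p^{k_p}}$. By the Chinese Remainder Theorem and Corollary \ref{local},
$$
\frac{\rho(f,N)}{N^{n-\theta}}=\prod_{p\mid N}p^{k_p\theta}\mu(S_p)\leq\prod_p\big(1+A_np^{-1-\frac1{4n}}\big)\cdot\prod_{p\mid N}\lambda_c(p,k_p\theta).
$$
The first product on the right converges, and its value depends only on $n$. To bound the second one we use Mertens' estimate
$$
\sum_{p\leq x}\frac{\log p}p\leq\log x+O(1),\qquad x\geq1.
$$

The number $k_p\theta$ belongs to $\frac1L\Z$, so its fractional part is either $0$ or at least $1/L$. By (\ref{lambda}), it follows that $\lambda_c(p,k_p\theta)=1$ for all $p>2nL$. Hence
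$$
\sum_{p\mid N}\log\lambda_c(p,k_p\theta)\leq c\sum_{p\leq2nL}\frac{\log p}p\leq c\big(\log(2nL)+O(1)\big).
$$
On the other hand, the same sum is at most
$$
c\sum_{p\mid N}\frac{\log p}p\leq c\sum_{p\leq\log3N}\frac{\log p}p+\frac c{\log3N}\sum_{p\mid N}\log p\leq c\big(\log\log3N+O(1)\big).
$$
Since $c\leq n$, these two bounds prove the theorem.
\end{proof}

\begin{rem}
(i) If $r=c$, we can take $g_i=f_i$, for $i\leq c$, in the proof of Corollary \ref{systems}. Hence, in this case, Corollary \ref{local} holds also for the set defined by $v(f_i)\geq k_i$, where $k_1,\dots,k_c$ are arbitrary positive integers, with $\sigma=\sum_ik_i/d_i$.

(ii) We have made no attempt to optimize $C_n$, so for $n=1$ we recover the order of magnitude of Konyagin's constant $c_d$, but not its asymptotic value. If the degrees are different, we do not know whether the factor $L^c$ can be replaced by $d_1\cdots d_c$.
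\end{rem}

\begin{ex}\label{sharp}
Let $f=(x_1^{d_1},\dots,x_c^{d_c})$ and let $N=M^L$, where $M$ is a positive integer. The solutions modulo $N$ are given by the conditions $N^{1/d_i}\mid x_i$, for $i=1,\dots,c$. Hence
$$
\rho(f,N)=N^{\,n-\frac1{d_1}-\cdots-\frac1{d_c}},
$$
and the exponent of $N$ in Theorem \ref{main} cannot be lowered.

Let us now fix $d$. By the definition of the best constant $c_d$ in (\ref{kon}), there are a polynomial $g$ in one variable, of degree at most $d$, and a modulus $N$ prime to its content, such that $\rho(g,N)\geq\frac12c_dN^{1-1/d}$. The system $f=(g(x_1),\dots,g(x_c))$ satisfies the hypothesis of Theorem \ref{main} and
$$
\rho(f,N)=\rho(g,N)^cN^{n-c}\geq\Big(\frac{c_d}2\Big)^cN^{n-c/d}.
$$
Since $c_d\sim d/e$, the factor $d^c$ is optimal up to a constant depending only on $n$.

Finally, let $q>c$, let $f_i=x_i^q-x_i$, for $i=1,\dots,c$, and let $k=1$ in Corollary \ref{local}. Then $S=\O^n$ and $\sigma=c/q$, so that $\mu(S)=\lambda_c(q,\sigma)\,q^{-\sigma}$. Thus the local factor $q^{c/q}$ is attained.
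\end{ex}

\end{document}
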